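\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\db}{\mathrm d}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[The massive Nelson model across all thresholds]{The massive Nelson model across all thresholds:\\ absolute continuity and the limits of Mourre's method}
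\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the translation-invariant Nelson model with massive bosons at weak coupling. In dimension $d\ge3$, for radial dilation-analytic interaction kernels, we prove that on any bounded energy range and at any total momentum the spectrum is purely absolutely continuous, apart from the ground state when it exists. This covers the multi-boson energy range left open by Duerinckx and Shirley, and it covers the thresholds themselves. The proof combines a complex dilation of the momenta orthogonal to the total momentum with a convergent skeleton expansion. We also show, in every dimension, that the Mourre estimate of Duerinckx and Shirley extends to the missing range up to an explicit value of the total momentum, and that beyond this value there is an energy in that range at which no regular conjugate operator exists.
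\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}
The Nelson model describes a non-relativistic particle coupled linearly to a scalar Bose field. We consider its translation-invariant version with massive bosons. At fixed total momentum $P$, the uncoupled Hamiltonian has one eigenvalue $\frac12P^2$, and for each number $n\ge1$ of bosons it has a branch of continuous spectrum starting at a threshold $E_0^{(n)}(P)$. For large $P$ the eigenvalue is embedded, and Cherenkov radiation should dissolve it. One thus expects that, at weak coupling, the only singular spectrum is the ground state of a slow particle. The following parts of this picture are known.
\begin{enumerate}[---]
\item The bottom of the spectrum is described in~\cite{Sp88,Min92,M05}. For recent progress at and below the bottom of the essential spectrum in the related Fr\"ohlich model, see~\cite{Mit26,Sch26}.
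\smallskip\item Below the two-boson threshold, the continuous spectrum is understood at weak coupling~\cite{AMZ05} and at arbitrary coupling~\cite{MR13,DM15}.
\smallskip\item Duerinckx and Shirley~\cite{DS} obtained the only result we know of above the two-boson threshold. Let $E_0^{(n_P)}(P)$ be the last threshold below $\frac12P^2$. They prove a Mourre estimate below $E_0^{(2)}(P)$ and above $E_0^{(n_P)}(P)$. At small coupling $g$, they deduce absolute continuity in these two regions, outside windows of width $O(\sqrt{|g|})$ around the thresholds.
\end{enumerate}
The interval $(E_0^{(2)}(P),E_0^{(n_P)}(P))$ is left open in~\cite{DS}. For large $P$ it contains almost all thresholds below the embedded eigenvalue. The same spectral behavior is predicted there, and it is suggested that other conjugate operators are needed.

We prove the prediction for $d\ge3$ and radial analytic kernels, with no exceptional window at the thresholds. We also show that it cannot be reached by extending the Mourre estimate of~\cite{DS}: for large $P$, a conjugate operator with the required properties does not exist.

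\subsection{Translation-invariant massive Nelson model}

\subsubsection{Description of the model}
On the bosonic Fock space over $L^2(\R^d)$, with vacuum $\Omega$, the Hamiltonian at total momentum $P\in\R^d$ is
\[
H_g(P):=\tfrac12(P-\db\Gamma(k))^2+\db\Gamma(\omega)+g\Phi(\rho),\qquad\omega(k):=\sqrt{m^2+|k|^2}.
\]
Here $m>0$, $\Phi(\rho):=a^*(\rho)+a(\rho)$, and $\rho\in L^2(\R^d)$ is real-valued. Factors of $2\pi$ are absorbed in $\rho$. This operator is self-adjoint on the domain of $H_0(P)$.

\subsubsection{Energy-momentum spectrum}
On the $n$-boson space, $H_0(P)$ is multiplication by the strictly convex function
\[
H_0^{(n)}(P;k_1,\dots,k_n):=\tfrac12\Big(P-\sum_jk_j\Big)^2+\sum_j\omega(k_j).
\]
We recall some elementary facts, cf.~\cite[Lemmas~3.1 and~3.2]{DS}. The minimum $E_0^{(n)}(P)$ of this function is attained when all $k_j$ equal $s_nP/|P|$, where
\begin{equation}\label{eq:sn}
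|P|=ns_n+s_n/\omega(s_n).
\end{equation}
It is at least $nm$, it is strictly increasing in $n$, and its derivative in $|P|$ is $s_n/\omega(s_n)\in[0,1)$. We have $\frac12P^2>E_0^{(1)}(P)$ if and only if $|P|>P_\star$, where
\[
P_\star:=\min_{s>0}\Big(\frac s2+\frac{\omega(s)}s\Big)>1.
\]
The last minimum is attained only at the solution $k_\star$ of $k_\star^2\omega(k_\star)=2m^2$, and $P_\star=k_\star+c_\star$ with $c_\star:=k_\star/\omega(k_\star)<1$.

\subsubsection{Main results}
Our first result uses the following assumption.
\begin{enumerate}[(An)]
\item[(An)] We have $\rho(k)=\tilde\rho(k\cdot k)$, where $\tilde\rho$ is holomorphic near a closed sector $\{|\arg s|\le2\theta_0\}\cup\{0\}$ with $\theta_0>0$. On this sector, $|\tilde\rho(s)|\lesssim\langle s\rangle^{-\alpha}$ for some $\alpha>d/4$. Moreover, $\tilde\rho(k_\star^2)\ne0$.
\end{enumerate}
Examples are $e^{-k^2}\omega(k)^{-1/2}$ and $\langle k\rangle^{-d}\omega(k)^{-1/2}$.

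\begin{theor}[Spectrum at weak coupling]\label{th:main}
Let $d\ge3$ and assume {\rm(An)}. For every $\Lambda\ge P_\star^2$ there are $g_0,C>0$ such that the following holds for all $0<|g|\le g_0$ and all $P\in\R^d$.
\begin{enumerate}[(i)]
\item $H_g(P)$ has no singular continuous spectrum in $(-\infty,\Lambda)$.
\item $H_g(P)$ has at most one eigenvalue in $(-\infty,\Lambda)$. This eigenvalue is simple and equals $\inf\spec H_g(P)$. It is present if $|P|\le P_\star-Cg^2$ and absent if $|P|\ge P_\star+Cg^2$.
\end{enumerate}
In particular, for $|P|\ge P_\star+Cg^2$ the spectrum is purely absolutely continuous in all of $(-\infty,\Lambda)$.
\end{theor}

We turn to Mourre estimates. For $|P|>P_\star$, and for $n=1$ or $n\ge n_P$, \cite[Theorem~1.2]{DS} provides a self-adjoint operator $A_{P,n}$ with three properties. Its unitary group preserves the domain of $H_0(P)$, and its iterated commutators with $H_0(P)$ are $H_0(P)$-bounded. Its iterated commutators with $\Phi(\rho)$ are $H_0(P)^{1/2}$-bounded, up to the order allowed by the regularity of $\rho$. Finally, for every interval $I\subset[E_0^{(n)}(P)+\e,E_0^{(n+1)}(P))$,
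\begin{equation}\label{eq:Mourre}
\one_I(H_0(P))[H_0(P),iA_{P,n}]\one_I(H_0(P))\ge\e\,\one_I(H_0(P))\qquad\text{on $\Omega^\perp$}.
\end{equation}
These operators also annihilate $\Omega$. For Schwartz kernels, they are therefore regular in the following sense at the energies that they cover, other than $\frac12P^2$.

\begin{defin}
A self-adjoint operator $A$ is a \emph{regular conjugate operator at energy~$E$} if $(H_0(P)+1)^{-1}$ and $\Phi(\rho)(H_0(P)+1)^{-1}$ are of class $C^\infty(A)$, if $\Omega$ is in the domain of all powers of $A$, and if $H_0(P)$ satisfies a strict Mourre estimate with respect to $A$ on an open interval containing $E$.
\end{defin}

\begin{theor}[Range of the Mourre estimate]\label{th:Mourre}
Let $d\ge1$.
\begin{enumerate}[(i)]
\item If $P_\star<|P|\le P_\star+k_\star$, then \cite[Theorem~1.2]{DS} holds for every $n\ge1$.
\item If $|P|>P_\star+k_\star$, define $s_P>k_\star$ and $E_\sharp(P)$ by
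\[
|P|=\tfrac32s_P+\frac{\omega(s_P)}{s_P},\qquad E_\sharp(P):=\tfrac12P^2-s_P^2.
\]
If $\rho$ is a Schwartz function with $\rho(s_PP/|P|)\ne0$, then there is no regular conjugate operator at energy $E_\sharp(P)$. This energy exceeds $E_0^{(2)}(P)$, and it is not a threshold except for a discrete set of values of $|P|$.
\end{enumerate}
\end{theor}

The energy $E_\sharp(P)$ is an anomalous threshold in the sense of Landau and of Coleman and Norton~\cite{L59,CN65}. At this energy a classical particle can emit a boson, run ahead and emit a second one, fall back to absorb the first, and then catch up with the second. The same mechanism shows that the lower limit $\frac1{18}P^2$ in the Mourre estimate of~\cite{DS} for the quantum friction model is optimal; see Remark~\ref{rem:friction}.

Theorem~\ref{th:main} has limitations. Its assumptions on $\rho$ and $d$ are stronger than those of~\cite{DS}, and $g_0$ depends on $\Lambda$. We prove nothing at large coupling, and we do not prove asymptotic completeness. For $d\le2$ item~(ii) itself fails, since for non-vanishing kernels a ground state then exists at all momenta~\cite{Sp88,M05}.

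\subsection{Strategy of the proof}
The commutator of $H_0(P)$ with the generator of dilations in the variables $k_\perp$ orthogonal to $P$ is nonnegative in all sectors at once. It vanishes only when all bosons are collinear with $P$. A complex dilation of $k_\perp$ therefore gives each energy denominator an imaginary part of size at least $\sum_j|k_{j\perp}|^2$. This opens no spectral gap. However, once self-energy insertions are resummed, it makes the whole perturbation series absolutely convergent up to the real axis. The delicate region is where the particle has momentum close to $P_\star$, since the power counting is marginal there for $d=3$.

Several ingredients are classical. Complex dilations go back to~\cite{AC71,BC71}, and the resummation is of Feenberg type~\cite{Fe48}. Estimating diagrams in absolute value, with a gain for crossings, is standard for kinetic limits~\cite{E02}. The analysis at the lowest threshold follows the reduction to a Friedrichs model in~\cite{Min92,AMZ05}. To our knowledge, the use of a transverse dilation for this model and the resulting convergence proof are new.

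\section{Absolute continuity at weak coupling}

This section contains the proof of Theorem~\ref{th:main}. By symmetry we take $g>0$ and $P=|P|\ee$, where $\ee$ is the first basis vector. We enlarge $\Lambda$ so that $\Lambda+1\in m\N$. Constants never depend on $g$ or on momenta, and all statements are for $g$ small enough. The dot product on $\C^d$ is bilinear. A function is called \emph{real-holomorphic} if it is holomorphic and real at real points.

\subsection{Path expansion}
Let $\bar H_g(Q)$ be the compression of $H_g(Q)$ to $\Omega^\perp$. Let $h,h'$ belong to the real span of $\rho$ and of the functions $p(k)e^{-k\cdot k}$, with $p$ a real polynomial. For $n,n'\ge1$, set $\phi:=a^*(h)^n\Omega$ and $\phi':=a^*(h')^{n'}\Omega$. Such vectors are total in $\Omega^\perp$. Define
\[
M_\circ(Q,\zeta):=\langle\phi',(\bar H_g(Q)-\zeta)^{-1}\phi\rangle,\qquad D_\circ(Q,\zeta):=\tfrac12Q\cdot Q-\zeta.
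\]
The self-energy $\Sigma_\circ$ is $g^2M_\circ$ for the choice $\phi=\phi'=a^*(\rho)\Omega$. With $f_\circ:=D_\circ-\Sigma_\circ$, the Schur complement formula gives $\langle\Omega,(H_g(Q)-\zeta)^{-1}\Omega\rangle=1/f_\circ(Q,\zeta)$.

A \emph{path} is a sequence $\gamma=(S_0,\dots,S_v)$ of nonempty finite subsets of $\N$ with $S_0=\{1,\dots,n\}$, in which each step either adds the smallest label not used so far (emission) or removes a label (absorption). Let $\Gamma_{n,n'}$ be the set of paths with $|S_0|=n$ and $|S_v|=n'$. A path is \emph{reduced} if its sets are pairwise distinct. From a set $S$ there are at most $2|S|$ possible steps, so for fixed $n$ and $v$,
\begin{equation}\label{eq:count}
\sum_{\gamma}\prod_{a=0}^v|S_a|^{-1}\le2^v.
\end{equation}
Each label $j$ carries a momentum $k_j$ and a product $\rho_j$ of two form factors. The first factor is $h$ if $j\in S_0$ and $\rho$ otherwise. The second is $h'$ if $j\in S_v$ and $\rho$ otherwise. With $k_S:=\sum_{j\in S}k_j$ and $\omega_S:=\sum_{j\in S}\omega(k_j)$, the Neumann series reads
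\begin{equation}\label{eq:bare}
M_\circ(Q,\zeta)=n'!\sum_{\gamma\in\Gamma_{n,n'}}(-g)^v\int\prod_{a=0}^v\frac1{D_\circ(Q-k_{S_a},\zeta-\omega_{S_a})}\prod_j\rho_j(k_j)\,dk_j.
\end{equation}
By~\eqref{eq:count}, it converges absolutely if all denominators are at least $c|S_a|$ in modulus.

\begin{lem}[Resummation]\label{lem:resum}
Under this condition, \eqref{eq:bare} remains true if the sum is restricted to reduced paths and $D_\circ$ is replaced by $f_\circ$.
\end{lem}

\begin{proof}
Suppose that $S_a=S_b$ with $a<b$. Absorbed labels never return. Hence all intermediate sets contain $S_a$, and every label emitted between $a$ and $b$ is absorbed between $a$ and $b$. Two such time intervals that intersect without being nested belong to the same set, so the maximal ones are disjoint. Contracting them gives a reduced path, up to relabeling. Thus each path is obtained in a unique way from a reduced path by inserting at each $S_a$ a possibly trivial excursion above $S_a$. Summing over these excursions replaces $D_\circ^{-1}$ by $\sum_{l\ge0}D_\circ^{-1}(\Sigma_\circ D_\circ^{-1})^l=f_\circ^{-1}$.
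\end{proof}

\subsection{Self-energy at low energy}
For $\eta>0$, set
\[
\Uc_\eta:=\Big\{(Q,\zeta)\in\C^{d+1}:\Re\zeta+\tfrac12|\Im Q|^2<\min\big\{E_0^{(1)}(\Re Q)-\eta,\Lambda+1\big\}\Big\}.
\]
On $\Uc_\eta$, the denominators in~\eqref{eq:bare} have real part at least $\max\{\eta,m|S_a|-\Lambda-1\}\gtrsim_\eta|S_a|$. So, for $g$ small depending on $\eta$, the series defines $\Sigma_\circ$ on $\Uc_\eta$. It is real-holomorphic in $(Q,\zeta,g)$, of size $O(g^2)$, and invariant under the action of $O(d)$ on $Q$.

We also need $\Sigma_\circ$ near the point where the mass shell meets the one-boson threshold. We write $\lambda=(q,\zeta)$ and $\zeta_\star:=\frac12P_\star^2$. For $r>0$, define
\[
\sigma(\tau):=\int_0^r\frac{s^{d-1}}{\tau+s^2}\,ds,\qquad |\tau|\le\tfrac14r^2,\quad\tau\notin(-\infty,0].
\]
As $d\ge3$, this function is bounded, and it extends continuously from the open lower half-disc to its closure. There $\Im\sigma>0$, except for $\tau\ge0$. If $d=3$, then
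\begin{equation}\label{eq:sigma3}
\sigma(\tau)=\sigma_0(\tau)-\tfrac\pi2\sqrt\tau,\qquad\sigma_0(\tau):=r+\tau\int_r^\infty\frac{ds}{\tau+s^2},
\end{equation}
and $\sigma_0$ is real-holomorphic on the full disc.

\begin{lem}[Threshold expansion]\label{lem:threshold}
There are $r,r_1>0$ with the following property. Let $\Vc:=\{|q-P_\star|<\frac1{10}r_1,\ |\zeta-\zeta_\star|<r_1\}$ and let $R>0$ be any large constant. There are real-holomorphic functions $\tau$ on $\Vc$ and $F$ on $\Vc\times\{|\sigma|<R\}$, bounded uniformly in $g$, such that:
\begin{enumerate}[(i)]
\item $\tau(\lambda)=E_0^{(1)}(q\ee)-\zeta+O(g^2)$, and $|\tau|\le\frac14r^2$, $\Re\partial_q\tau\ge c$, $\Re\partial_\zeta\tau\le-c$. For real~$\lambda$,
\[
\tau(\lambda)=\min_{k\in\R^d}f_\circ(q\ee-k,\zeta-\omega(k)).
\]
\item $\Re\partial_\sigma F\ge c>0$.
\item $\Sigma_\circ(q\ee,\zeta)=g^2F(\lambda,\sigma(\tau(\lambda)))$ on $\Vc^-:=\Vc\cap\{\Re\zeta<\zeta_\star-\frac12r_1\}$.
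\end{enumerate}
\end{lem}

\begin{proof}
We proceed in two steps.

\step1 Reduction to the one-boson space.\\
We have $E_0^{(1)}(Q-k_S)+\omega_S\ge E_0^{(2)}(Q)$ for $S\ne\emptyset$, and $E_0^{(2)}(P_\star\ee)>\zeta_\star$. Hence, for $\lambda$ near $(P_\star,\zeta_\star)$, all points $(q\ee-k_S,\zeta-\omega_S)$ with $S\ne\emptyset$ lie in a fixed $\Uc_\eta$. At these points, $\Re f_\circ\gtrsim|S|$ if $|S|\ge2$. Both facts persist if two of the momenta range over a small complex ball $U$ centered at $k_\star\ee$. Set
\[
W(k):=f_\circ(q\ee-k,\zeta-\omega(k)),\qquad\ell(u):=\int_{\R^d}\frac{\rho(k)^2u(k)}{W(k)}\,dk.
\]

For small $r_1$, the set $\Vc^-$ corresponds to a subset of $\Uc_{r_1/4}$, so Lemma~\ref{lem:resum} applies there. Cut each reduced path at its singletons. A set with at least two labels cannot occur in two different pieces, so the pieces can be summed independently. Let $g^2K(k,k')$ be the sum over the pieces joining a singleton of momentum $k$ to the next one, of momentum $k'$. We omit from $K$ the form factors and the denominators of these two singletons. By~\eqref{eq:count}, $K$ is bounded on $(\R^d\cup U)^2$, and it is holomorphic in $\lambda$ and in $k,k'\in U$. We obtain on $\Vc^-$,
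\begin{equation}\label{eq:Friedrichs}
\Sigma_\circ(q\ee,\zeta)=g^2\sum_{l\ge0}g^{2l}\ell(\mathcal K^l1),\qquad(\mathcal Ku)(k):=\ell\big(K(k,\cdot)u\big).
\end{equation}
We view $\ell$ and $\mathcal K$ as acting on the Banach space of bounded continuous functions on $\R^d\cup U$ that are holomorphic on $U$.

\step2 Singular part of $\ell$.\\
Let $\xi:=(\lambda,g)$ and $\xi_0:=(P_\star,\zeta_\star,0)$. At $\xi=\xi_0$, the function $W$ has a unique nondegenerate minimum on $\R^d$, equal to $0$, at $k_\star\ee$. By the holomorphic Morse lemma with parameters, there are $r>0$ and coordinates $\psi_\xi:\{y\in\C^d:|y|<4r\}\to U$ such that
\[
W(\psi_\xi(y))=\tau+y\cdot y.
\]
Both $\psi_\xi(y)$ and $\tau$ are real-holomorphic in their arguments, for $\xi$ near $\xi_0$, and we can take $\det\psi_{\xi_0}'(0)>0$. Item~(i) follows for small $r_1$.

Let $\xi$ be real with $\tau>0$, and let $B_\xi:=\psi_\xi(\{y\in\R^d:|y|\le r\})$. We split the integral $\ell(u)$ into three parts. Outside $B_{\xi_0}$ we have $\Re W\ge c$, so this part extends holomorphically to all $\xi$ near $\xi_0$. The difference between the integrals over $B_{\xi_0}$ and $B_\xi$ is an integral over the chain
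\[
[0,1]\times\{y\in\R^d:|y|=r\}\ni(s,y)\mapsto\psi_{\xi_0+s(\xi-\xi_0)}(y).
\]
There $W$ is close to $r^2$, so this part extends holomorphically too. Finally, the spherical integral of $((\rho^2u)\circ\psi_\xi)\det\psi_\xi'$ at radius $s$ has the form $s^{d-1}\mathfrak m(s^2)$, with $\mathfrak m$ holomorphic on the disc of radius $16r^2$. The integral over $B_\xi$ thus equals
\[
\mathfrak m(-\tau)\,\sigma(\tau)+\int_0^r\frac{\mathfrak m(s^2)-\mathfrak m(-\tau)}{s^2+\tau}\,s^{d-1}ds,
\]
and the last term is holomorphic in $\xi$.

We conclude that $\ell=\ell_0+\sigma(\tau)\ell_1$ and $\mathcal K=\mathcal K_0+\sigma(\tau)\mathcal K_1$, with bounded coefficients that are holomorphic in $\xi$. By (An), at $\xi=\xi_0$ we have $\ell_1(1)=|\mathbb S^{d-1}|\tilde\rho(k_\star^2)^2\det\psi_{\xi_0}'(0)>0$. Define
\[
F(\lambda,\sigma):=(\ell_0+\sigma\ell_1)\Big(\big(1-g^2(\mathcal K_0+\sigma\mathcal K_1)\big)^{-1}1\Big).
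\]
Then $\partial_\sigma F=\ell_1(1)+O(g^2)$, which gives~(ii). By~\eqref{eq:Friedrichs}, item~(iii) holds at the real points of $\Vc^-$. This set is convex and $\Re\tau>0$ on it, so (iii) holds throughout.
\end{proof}

\subsection{Transverse dilation}
Fix $0<\theta<\min\{\theta_0,\frac\pi8\}$. For $k=(x,k_\perp)\in\R\times\R^{d-1}$, we write
\[
t:=|k_\perp|,\qquad k^\theta:=(x,e^{-i\theta}k_\perp),\qquad\omega_\theta(k):=(m^2+k^\theta\cdot k^\theta)^{1/2}.
\]
We use $t_j,x',t'$ similarly for $k_j,k'$. One checks that
\begin{equation}\label{eq:omega}
\Re\omega_\theta\ge\max\{m,|x|,c|k|\},\qquad-\Im\omega_\theta=\frac{t^2\sin2\theta}{2\Re\omega_\theta},\qquad\Re\partial_x^2\omega_\theta\ge0.
\end{equation}
For the last inequality, note that $\partial_x^2\omega_\theta=(m^2+e^{-2i\theta}t^2)\omega_\theta^{-3}$ has argument in $[-2\theta,3\theta]$.

Let $\Zc_L$ be the set of $X=(Q,\zeta)\in\R^d\times\C$ with $\Im\zeta>0$ and $\Re\zeta<L$. Define
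\begin{gather*}
D(X):=D_\circ(Q^\theta,\zeta),\qquad\kappa(X):=-\Im D(X)=\tfrac12|Q_\perp|^2\sin2\theta+\Im\zeta,\\
X_S:=\Big(Q-k_S,\ \zeta-\sum_{j\in S}\omega_\theta(k_j)\Big).
\end{gather*}
We write $X_k$ and $X_{k,k'}$ when one or two momenta are removed. If $X\in\Zc_{L+m}$ and $S\ne\emptyset$, then $X_S\in\Zc_L$.

On $\Zc_{-1}$, define $M$ and $\Sigma$ by the series~\eqref{eq:bare}, with denominators $D(X_{S_a})$ and with $\rho_j$ replaced by $\rho_j^\theta(k):=e^{-i(d-1)\theta}\rho_j(k^\theta)$. These factors are dominated by a multiple of the integrable function $\varrho(k):=\langle k\rangle^{-4\alpha}$, and $\Re D(X_S)\ge1+m|S|$, so the series converges. For $|Q_\perp|\le1$ we have
\begin{equation}\label{eq:deform}
M(Q,\zeta)=M_\circ(Q^\theta,\zeta),\qquad\Sigma(Q,\zeta)=\Sigma_\circ(Q^\theta,\zeta).
\end{equation}
Indeed, both sides are holomorphic in $\theta$, and for imaginary $\theta$ they agree by a change of variables. Set $f:=D-\Sigma$ and $G:=1/f$. The proof of Lemma~\ref{lem:resum} gives, on $\Zc_{-1}$,
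\begin{equation}\label{eq:skeleton}
M(X)=n'!\sum_{\gamma\in\Gamma_{n,n'}\text{ reduced}}(-g)^v\int\prod_{a=0}^vG(X_{S_a})\prod_j\rho_j^\theta(k_j)\,dk_j.
\end{equation}
The right-hand side at $X\in\Zc_{L+m}$ involves $G$ only on $\Zc_L$. We shall use this to continue $M$ and $\Sigma$ to $\Zc_\Lambda$ by induction on $L$.

We record two elementary facts. First, by~\eqref{eq:omega}, there is an integer $N_0$ such that, if $X\in\overline{\Zc_\Lambda}$ and $|D(X_S)|<1$, then
\begin{equation}\label{eq:onshell}
|S|\le N_0,\qquad|Q|+\sum_{j\in S}|k_j|\lesssim1,\qquad\kappa(X_S)\gtrsim\kappa(X)+\sum_{j\in S}t_j^2.
\end{equation}
Second, if a real function satisfies $\varphi''\ge c>0$ on an interval, then $|\{|\varphi|\le y\}|\lesssim\sqrt y$. Hence, on this interval,
\begin{equation}\label{eq:sublevel}
\int(|\varphi(x)|+s^2)^{-p}dx\lesssim s^{1-2p}\qquad\text{for $s>0$ and $p>\tfrac12$}.
\end{equation}
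We shall work with the weight $w(k):=1+t^{-1/2}$, for which $\int w\varrho<\infty$. The lowest-order self-energy is
\[
\Sigma_1(X):=\int(\rho^2)^\theta(k)\,D(X_k)^{-1}dk.
\]

\begin{lem}\label{lem:free}
Uniformly for $X\in\overline{\Zc_\Lambda}$, we have $\int|D(X_k)|^{-9/8}w\varrho\,dk\lesssim1$. The function $\Sigma_1$ is bounded and continuous on $\overline{\Zc_\Lambda}$, and $\Im\Sigma_1(q\ee,\frac12q^2)>0$ for $|q|>P_\star$.
\end{lem}

\begin{proof}
Only the region $|D(X_k)|<1$ matters for the first bound. There $k$ is bounded and $|D(X_k)|\gtrsim|\Re D(X_k)|+t^2$. Since $\partial_x^2\Re D(X_k)\ge1$, the integral in $x$ is $O(t^{-5/4})$ by~\eqref{eq:sublevel}. It remains to note that $t^{-5/4}t^{-1/2}t^{d-2}$ is integrable at $0$ for $d\ge3$.

Boundedness of $\Sigma_1$ follows, and so does continuity, by Vitali's theorem. For $Q=q\ee$, the integral does not depend on $\theta$. By the Plemelj formula, $\Im\Sigma_1(q\ee,\frac12q^2)$ is then the integral of $\pi\rho^2/|\nabla_kH_0^{(1)}|$ over the hypersurface $\{qx=\frac12|k|^2+\omega(k)\}$. For $|q|>P_\star$, this hypersurface is regular and meets the sphere $|k|=k_\star$, where $\rho\ne0$.
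\end{proof}

We now choose a small $\delta>0$, and then a much smaller $\e>0$, both independent of~$g$. A point $X=(Q,\zeta)\in\Zc_\Lambda$ is called \emph{resonant} if $|D(X)|<\e$. In that case $\kappa(X)<\e$ and $\zeta=\frac12|Q|^2+O(\e)$. A resonant point is called
\[
\text{\emph{stable} if }|Q|<P_\star-\delta,\quad\text{\emph{critical} if }\big||Q|-P_\star\big|\le\delta,\quad\text{\emph{unstable} if }|Q|>P_\star+\delta.
\]
By Lemma~\ref{lem:free} and compactness, we can ensure that
\begin{equation}\label{eq:Fermi}
\Im\Sigma_1\ge c>0\quad\text{at all unstable points}.
\end{equation}

\begin{lem}[Kinematics]\label{lem:kin}
Let $S\ne\emptyset$, and assume that $X$ and $X_S$ are both resonant. Then $X$ is not stable. If $X$ is critical, then $|S|=1$ and $X_S$ is stable.
\end{lem}

\begin{proof}
By~\eqref{eq:onshell}, all momenta are bounded and $|Q_\perp|^2+\sum_jt_j^2\lesssim\e$. Undoing the dilation thus gives
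\[
H_0^{(|S|)}(Q;(k_j)_{j\in S})=\tfrac12|Q|^2+O(\e).
\]
If $X$ is stable, this contradicts $E_0^{(1)}(Q)-\frac12|Q|^2\gtrsim\delta$. If $X$ is critical, it forces $|S|=1$, because $E_0^{(2)}(P_\star\ee)>\zeta_\star$. The remaining momentum $k$ then tends to the minimizer $k_\star Q/|Q|$ as $\delta,\e\to0$. So $|Q-k|$ is close to $c_\star<P_\star$.
\end{proof}

\subsection{Estimates on the dressed propagator}
Set $\mu:=1/(4N_0)$. For $L\le\Lambda$, our induction hypothesis is the following.
\begin{enumerate}[(H$_L$)]
\item[(H$_L$)] $\Sigma$ extends continuously to $\Zc_L$, the extension is holomorphic in $\zeta$, and it satisfies $\Sigma=g^2\Sigma_1+O(g^{2+\mu})$ uniformly.
\end{enumerate}
It holds for $L=-1$, by the absolute convergence of the defining series.

\begin{lem}[Pointwise bounds]\label{lem:point}
Assume {\rm(H$_L$)}, and let $X=(Q,\zeta)\in\Zc_L$.
\begin{enumerate}[(i)]
\item If $X$ is not resonant, then $|f(X)|\ge\frac12|D(X)|$.
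\item If $X$ is unstable, then $|f(X)|\gtrsim|D(X)|+g^2$.
\item If $X$ is stable, then $f(X)=f_\circ(Q^\theta,\zeta)$ and $-\Im f(X)\ge\frac12\kappa(X)$.
\item If $X$ is critical, set $\lambda:=((Q^\theta\cdot Q^\theta)^{1/2},\zeta)$ and $\tau:=\tau(\lambda)$. Then
\begin{gather*}
f(X)=D(X)-g^2F(\lambda,\sigma(\tau)),\qquad-\Im\tau\asymp\kappa(X),\\
-\Im f(X)\ge\tfrac12\kappa(X)+cg^2\Im\sigma(\tau).
\end{gather*}
If in addition $X_{k'}$ is resonant, then
\begin{equation}\label{eq:above}
|f(X_{k'})|\gtrsim(\Re\tau)_++\kappa(X)+t'^2.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Sigma=O(g^2)$, item~(i) is clear, and item~(ii) follows from~\eqref{eq:Fermi}.

If $X$ is stable, then $(Q^\theta,\zeta)$ has a neighborhood of fixed size inside some fixed $\Uc_\eta$. The identity in~(iii) follows from~\eqref{eq:deform} by analytic continuation in $\zeta$. As $\Sigma_\circ$ is even in $Q_\perp$, Cauchy's estimates give
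\begin{equation}\label{eq:even}
\Sigma_\circ(Q^\theta,\zeta)=\Sigma_\circ(Q_1\ee,\Re\zeta)+O(g^2\kappa(X)).
\end{equation}
The first term on the right is real, so (iii) follows.

Let $X$ be critical, so that $\lambda=(q,\zeta)$ lies well inside $\Vc$. We have $-\Im q\asymp|Q_\perp|^2$. Since $\tau$ is real-holomorphic, the derivative bounds in Lemma~\ref{lem:threshold}(i) give $-\Im\tau\asymp\kappa(X)$. In particular, for fixed $Q$, the function $F(\lambda,\sigma(\tau))$ is holomorphic in $\zeta$ on the upper half of the disc $|\zeta-\zeta_\star|<r_1$. By rotation invariance, $\Sigma_\circ(Q^\theta,\zeta)=\Sigma_\circ(q\ee,\zeta)$. The formula for $f$ now follows from~\eqref{eq:deform} and Lemma~\ref{lem:threshold}(iii) by analytic continuation in $\zeta$. Lemma~\ref{lem:threshold}(ii) then yields
\[
\Im F(\lambda,\sigma)=\Im F(\Re\lambda,\sigma)+O(\kappa(X))\ge c\Im\sigma-C\kappa(X),
\]
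which gives the bound on $\Im f$.

Finally, if $X_{k'}$ is resonant, then it is stable by Lemma~\ref{lem:kin}. As in~\eqref{eq:even}, we find
\[
f(X_{k'})=f_\circ\big((Q_1-x')\ee,\Re\zeta-\omega(x'\ee)\big)+O(\kappa(X)+t'^2).
\]
By Lemma~\ref{lem:threshold}(i), the main term is at least $\tau(|Q_1|,\Re\zeta)=\Re\tau+O(\kappa(X))$. By~(iii) and~\eqref{eq:onshell}, we also have $|f(X_{k'})|\gtrsim\kappa(X)+t'^2$. Together these prove~\eqref{eq:above}.
\end{proof}

\begin{lem}[Integral bounds]\label{lem:int}
Assume {\rm(H$_L$)} with $L\le\Lambda-m$. Uniformly for $Y\in\Zc_{L+m}$ and $k'\in\R^d$,
\begin{align}
\int|G(Y_k)|^{9/8}\,w(k)\varrho(k)\,dk&\lesssim1,\label{eq:one}\\
\int_{\{Y_k\text{ critical},\ Y_{k,k'}\text{ resonant}\}}|G(Y_k)||G(Y_{k,k'})|\,w(k)\varrho(k)\,dk&\lesssim g^{-1}w(k').\label{eq:two}
\end{align}
\end{lem}

\begin{proof}
Where $Y_k$ is non-resonant or unstable, \eqref{eq:one} follows from Lemmas~\ref{lem:free} and~\ref{lem:point}. We thus consider stable and critical points, for which $k$ is bounded.

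Fix $k_\perp$ and $k'$, and split the range of $x$ into $O(1)$ intervals of small fixed length. On an interval that contains a stable or a critical point, the holomorphic functions in Lemma~\ref{lem:point}(iii) or~(iv) are defined throughout, with bounded derivatives in $x$. We argue on one such interval, and we set $T:=t+t'$.

\step1 Stable points.\\
The expression in Lemma~\ref{lem:point}(iii), evaluated at $Y_k$, has a real part whose second derivative in $x$ is at least $\frac12$. The same holds at $Y_{k,k'}$. By~\eqref{eq:onshell} and~\eqref{eq:sublevel}, for $p>\frac12$,
\begin{equation}\label{eq:stable}
\int_{Y_k\text{ stable}}|G(Y_k)|^pdx\lesssim t^{1-2p},\qquad\int_{Y_{k,k'}\text{ stable}}|G(Y_{k,k'})|^pdx\lesssim T^{1-2p}.
\end{equation}
As in Lemma~\ref{lem:free}, the first bound settles the stable part of~\eqref{eq:one}. The second bound applies on the domain of~\eqref{eq:two}, by Lemma~\ref{lem:kin}.

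\step2 Critical points for $d\ge4$.\\
We have $|G(Y_k)|\lesssim t^{-2}$. This suffices for~\eqref{eq:one}, as $t^{-9/4}t^{-1/2}t^{d-2}$ is integrable at $0$. Combined with~\eqref{eq:stable} for $p=1$, it bounds the left-hand side of~\eqref{eq:two} by a multiple of
\begin{equation}\label{eq:Schur}
\int_0^C\frac{t^{-1/2}}{t+t'}\,dt\lesssim t'^{-1/2}.
\end{equation}

\step3 Critical points for $d=3$: proof of~\eqref{eq:one}.\\
Insert~\eqref{eq:sigma3} into $F$, and separate the even and odd parts in $\sqrt\tau$. This gives bounded holomorphic functions $F_0,F_1$ of $\lambda$ such that, at the point $Y_k$,
\[
f=\tilde D+g^2F_1\sqrt\tau,\qquad\tilde D:=D-g^2F_0.
\]
Moreover, $\Im\sigma=\frac\pi2|\Im\sqrt\tau|+O(\kappa)$, so Lemma~\ref{lem:point}(iv) yields
\begin{equation}\label{eq:fcrit}
|f|\gtrsim t^2+g^2|\Im\sqrt\tau|,\qquad|\tau|\ge|\Im\tau|\gtrsim t^2.
\end{equation}

Here we use that a critical particle is faster than any boson. Write $Y_k=(Q,\zeta)$. Then $\partial_x\tilde D=x/\omega_\theta-Q_1+O(g^2)$, where $|x/\omega_\theta|\le1$ and $|Q_1|$ is close to $P_\star>1$. Hence $|\Re\partial_x\tilde D|\ge\frac12(P_\star-1)$ on our interval, while $\Im\partial_x\tilde D$ and $\tilde D$ are small. It follows that the smooth function
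\[
\Psi:=\tilde D^2-g^4F_1^2\tau=f\,(f-2g^2F_1\sqrt\tau)
\]
satisfies $\partial_x^2\Re\Psi\ge c>0$. Since $|f|\gtrsim|\Re\Psi|+t^2$, we get $\int|G(Y_k)|^{9/8}dx\lesssim t^{-5/4}$ from~\eqref{eq:sublevel}. This completes the proof of~\eqref{eq:one}.

\step4 Critical points for $d=3$: proof of~\eqref{eq:two}.\\
By~\eqref{eq:Schur}, it suffices to show that, on the domain of~\eqref{eq:two},
\begin{equation}\label{eq:goal}
\int|G(Y_k)||G(Y_{k,k'})|\,dx\lesssim\frac1{g\,t\,T}.
\end{equation}
Let $c_0>0$ be a small constant. We split the domain in two.

Where $|f|\ge c_0g^2|\tau|^{1/2}$, we have $|f|\gtrsim|\tilde D|+g^2t$. The lower bound on $|\Re\partial_x\tilde D|$ gives $\int|G(Y_k)|^2dx\lesssim(g^2t)^{-1}$ on this part. By the Cauchy--Schwarz inequality and~\eqref{eq:stable} with $p=2$, its contribution is at most $Cg^{-1}t^{-1/2}T^{-3/2}\le C(gtT)^{-1}$.

Where $|f|<c_0g^2|\tau|^{1/2}$, the bound~\eqref{eq:fcrit} forces $\Re\tau>0$ if $c_0$ is small enough. Consider the subset where $u\le|\tau|^{1/2}<2u$, for a dyadic number $u$. By~\eqref{eq:above} and $|\Im\tau|\asymp\kappa$,
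\[
|G(Y_{k,k'})|\lesssim(u^2+T^2)^{-1}.
\]
By~\eqref{eq:fcrit} we have $|f|\gtrsim g^2t^2/u$, and by definition $|\Psi|\lesssim g^2u|f|$. Hence
\[
g^2u|f|\gtrsim|\Re\Psi|+(g^2t)^2,
\]
and~\eqref{eq:sublevel} gives $\int|G(Y_k)|\,dx\lesssim u/t$ on this subset. Summing over dyadic $u$, we obtain
\[
\sum_u\frac{u}{t(u^2+T^2)}\lesssim\frac1{tT}.
\]
This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Convergence of the expansion}
The following estimate shows that each absorption, together with one emission, gains a factor $g^\mu$.

\begin{lem}\label{lem:path}
Assume {\rm(H$_L$)} with $L\le\Lambda-m$. Let $X\in\Zc_{L+m}$, and let $\gamma\in\Gamma_{n,n'}$ be a reduced path with $v$ steps, $\nu$ of which are absorptions. Then
\[
\int\prod_{a=0}^v|G(X_{S_a})|\prod_j\varrho(k_j)\,dk_j\le C^{v+n}g^{-(2-\mu)\nu}\prod_{a=0}^v|S_a|^{-1},
\]
with $C$ independent of $X,\gamma,n,n'$.
\end{lem}

\begin{proof}
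Split the domain of integration according to whether each $X_{S_a}$ is non-resonant, stable, critical or unstable. There are at most $4^{v+1}$ nonempty regions, and we fix one of them. We say that $S_a$ has the type of $X_{S_a}$. Set $\hat G_S:=|G(X_S)|$ if $S$ is resonant, and $\hat G_S:=1$ otherwise. A resonant set has $|S|\le N_0$, and a non-resonant set has $|D(X_S)|\ge\max\{\e,m|S|-\Lambda\}$. In both cases,
\[
|G(X_S)|\le C|S|^{-1}\hat G_S.
\]

\step1 Chains and critical pairs.\\
The \emph{chain} of a label $j$ is the collection of sets $S_a$ with $\max S_a=j$. Let $r_j$ be its cardinality. All labels $i\le j$ have already been emitted when a set of this chain is visited. The sets of the chain thus decrease in time, and they do so strictly because $\gamma$ is reduced. In particular, at most $N_0$ of them are resonant.

By Lemma~\ref{lem:kin}, one of the following two cases occurs.
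\begin{enumerate}[(a)]
\item All resonant sets of the chain are unstable, except possibly the largest one.
\item The two largest resonant sets are a critical set $S$ and a stable set $S\cup\{i\}$, with $i<j$. The other resonant sets are unstable.
\end{enumerate}
In case~(b) we say that $j$ \emph{charges} $i$.

We claim that each label $i$ is charged at most once. Let $S^+$ be the set visited just after the absorption of $i$. If $j$ charges $i$, then $S\cup\{i\}$ is visited before this absorption and $S$ after it. Hence $S=S^+\cap[1,j]$. Two different labels charging $i$ would therefore give two critical sets, one strictly contained in the other. This contradicts Lemma~\ref{lem:kin}.

\step2 Integration of one momentum.\\
Fix $k_1,\dots,k_{j-1}$. We claim that, integrating over those $k_j$ for which the sets of the chain of $j$ have the prescribed types,
\begin{equation}\label{eq:chain}
\int\Big(\prod_{\max S=j}\hat G_S\Big)w(k_j)\varrho(k_j)\,dk_j\le Cg^{-(2-\mu)(r_j-1)_+}\times
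\begin{cases}1&\text{in case (a)},\\ w(k_i)&\text{in case (b)}.\end{cases}
\end{equation}
Each $X_S$ in the chain has the form $Y_{k_j}$, with $Y$ independent of $k_j$, so Lemma~\ref{lem:int} applies. Let $s\le\min\{r_j,N_0\}$ be the number of resonant sets in the chain. If $s\le1$, the claim follows from~\eqref{eq:one}. Let $s\ge2$, and recall that $\hat G_S\lesssim g^{-2}$ for unstable $S$.

In case~(a), let $S$ and $S'$ be the largest and second largest resonant sets. The product is bounded by a multiple of
\[
g^{-2(s-2)}g^{-7/4}\hat G_S\hat G_{S'}^{1/8}\le g^{-2(s-1)+1/4}\big(\hat G_S^{9/8}+\hat G_{S'}^{9/8}\big),
\]
and we apply~\eqref{eq:one}. In case~(b), we bound the $s-2$ unstable factors pointwise and apply~\eqref{eq:two}, which gives $Cg^{-2(s-1)+1}w(k_i)$. Since $\mu(s-1)\le\frac14$, the claim follows in both cases.

\step3 Conclusion.\\
The chain of $j$ involves only $k_1,\dots,k_j$. We integrate the momenta in decreasing order of their labels. By Step~1, each variable $k_j$ carries at most one factor $w(k_j)\ge1$ when its turn comes, so~\eqref{eq:chain} applies each time. There are at most $v+n$ labels. The chains of the label $n$ and of the $v-\nu$ emitted labels are nonempty, and $\sum_jr_j=v+1$. Therefore $\sum_j(r_j-1)_+\le\nu$, and the lemma follows.
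\end{proof}

\subsection{Consequences for the spectrum}
We now prove Theorem~\ref{th:main}, in three steps.

\step1 Continuation to $\Zc_\Lambda$.\\
Assume (H$_L$) with $L\le\Lambda-m$. A path in $\Gamma_{n,n'}$ has $v=2\nu+n'-n$ steps. By Lemma~\ref{lem:path} and~\eqref{eq:count}, the terms of~\eqref{eq:skeleton} with $\nu$ absorptions have total size at most
\[
C_{\phi,\phi'}\,g^{n'-n}(Cg^\mu)^\nu\qquad\text{on $\Zc_{L+m}$}.
\]
The series thus converges uniformly, under a smallness condition on $g$ that does not depend on $\phi,\phi'$. Lemma~\ref{lem:point} gives $|G|\lesssim1/\Im\zeta$, so each term is continuous, and holomorphic in $\zeta$. Hence $M$ has a bounded extension to $\Zc_{L+m}$ with the same properties.

For $\phi=\phi'=a^*(\rho)\Omega$, we obtain
\[
\Sigma(X)=g^2\int(\rho^2)^\theta(k)\,G(X_k)\,dk+O(g^{2+\mu}).
\]
On $\Zc_L$ we have $|G-D^{-1}|\lesssim g^2|G||D|^{-1}$. Interpolating with the triangle inequality gives
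\[
|G-D^{-1}|\lesssim g^{1/4}(|G|+|D|^{-1})^{9/8}.
\]
By Lemma~\ref{lem:free} and~\eqref{eq:one}, the last integral thus equals $\Sigma_1(X)+O(g^{1/4})$. This proves (H$_{L+m}$). After finitely many steps we reach (H$_\Lambda$), and $M$ is bounded on $\Zc_\Lambda$.

\step2 The singular spectrum has at most one point.\\
As $P^\theta=P$, identity~\eqref{eq:deform} and analytic continuation give, for $\Im z>0$ and $\Re z<\Lambda$,
\[
M(P,z)=\langle\phi',(\bar H_g(P)-z)^{-1}\phi\rangle,\qquad G(P,z)=\langle\Omega,(H_g(P)-z)^{-1}\Omega\rangle.
\]
The first function is bounded for a total set of vectors. So $\bar H_g(P)$ has purely absolutely continuous spectrum in $(-\infty,\Lambda)$. The Schur complement formula further gives
\[
|\langle\phi,(H_g(P)-z)^{-1}\phi\rangle|\lesssim_{\phi,g}1+|G(P,z)|.
\]
The spectrum of $H_g(P)$ is therefore purely absolutely continuous near any $E<\Lambda$ in a neighborhood of which $G(P,\cdot)$ is bounded.

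By Lemma~\ref{lem:point}, this can fail only if $|P|\le P_\star+\delta$, $E=\frac12P^2+O(g^2)$, and $f(P,E+i0)=0$. In the stable case, $f(P,\cdot)$ is real-holomorphic near $\frac12P^2$, with derivative $-1+O(g^2)$. It thus has exactly one zero there.

In the critical case, $f(P,E+i0)$ is continuous in $E$ near $\frac12P^2$. By Lemma~\ref{lem:point}(iv), its imaginary part is negative where $\tau<0$. On the interval where $\tau>0$, it is real-holomorphic. Its derivative there is at most $-\frac12$, because $-\Im f\ge\frac12\Im z$. So it has at most one zero, and $\tau\ge0$ at that zero.

The singular spectrum in $(-\infty,\Lambda)$ thus contains at most one point, which proves~(i).

\step3 The eigenvalue.\\
An eigenvector of $H_g(P)$ orthogonal to $\Omega$ would be an eigenvector of $\bar H_g(P)$. So an eigenvalue $E<\Lambda$ must be simple, with an eigenvector that overlaps $\Omega$.

In the critical case, for $E=\frac12P^2+O(g^2)$, Lemma~\ref{lem:threshold}(i) gives
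\[
\tau=E_0^{(1)}(P)-\tfrac12P^2+O(g^2),\qquad\text{where}\quad E_0^{(1)}(P)-\tfrac12P^2\asymp P_\star-|P|.
\]
If $|P|\ge P_\star+Cg^2$, then $\tau<0$ and there is no eigenvalue. If $|P|\le P_\star-Cg^2$, then $f$ changes sign in the region $\tau>0$. In this case, as in the stable case, $G$ has a real pole, which is an eigenvalue.

It remains to show that an eigenvalue $E<\Lambda$ is the bottom of the spectrum. By Lemma~\ref{lem:threshold} and the analyticity on $\Uc_\eta$, the function $f(P,\cdot)$ is real-holomorphic on $(-\infty,E)$. By Step~2 it has no zero there. Hence $E$ is the bottom of the support of the spectral measure of $\Omega$.

We conclude by the usual positivity argument, cf.~\cite{F74,M05}. By analyticity, $\rho\ne0$ almost everywhere. Conjugation by $\Gamma(-\operatorname{sgn}\rho)$ turns $H_g(P)$ into $H:=H_0(P)-g\Phi(|\rho|)$. The Dyson series shows that $e^{-\beta H}$ preserves positivity in momentum representation, and that $e^{-H}\Omega$ is positive almost everywhere in every sector. The vectors $u$ with $|u|\le C_ue^{-H}\Omega$ are therefore dense, and they satisfy
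\[
\langle u,e^{-\beta H}u\rangle\le C_u^2\langle\Omega,e^{-(\beta+2)H}\Omega\rangle\lesssim_ue^{-\beta E}\qquad\text{for all $\beta\ge0$}.
\]
Thus $H\ge E$, which completes the proof of~(ii).\qed

\section{Range of the Mourre estimate}

This section contains the proof of Theorem~\ref{th:Mourre}. The dimension is now arbitrary, and we set $\ee:=P/|P|$.

\subsection{Mourre estimate for moderate momenta}
The operator $A_{P,n}$ is constructed for every $n\ge1$ in~\cite[Section~3.4]{DS}, and its regularity properties are proved there without restriction on $n$, cf.~\cite[Lemmas~3.7--3.9]{DS}. It commutes with the number operator. On the $\ell$-boson space with $\ell\le n$, it is the generator of dilations centered at $(s_n\ee,\dots,s_n\ee)$. The sectors $\ell>n$ have no spectrum below $E_0^{(n+1)}(P)$. So we only need to check~\eqref{eq:Mourre} for $1\le\ell\le n$.

On such a sector, convexity gives
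\[
[H_0(P),iA_{P,n}]=\sum_{j=1}^\ell(k_j-s_n\ee)\cdot\nabla_{k_j}H_0^{(\ell)}\ge H_0^{(\ell)}-y(\ell),
\]
where $y(\ell):=\frac12(|P|-\ell s_n)^2+\ell\omega(s_n)$. The function $y$ is convex and $y(n)=E_0^{(n)}(P)$. It therefore suffices to show that $y(1)\le y(n)$. By~\eqref{eq:sn},
\[
y(1)-y(n)=(n-1)\Big(\tfrac12(n-1)s_n^2-\frac{m^2}{\omega(s_n)}\Big).
\]
Suppose that this is positive, so that $n\ge2$. Let $s$ solve $(n-1)s^2\omega(s)=2m^2$. Then $s<s_n$ and $s\le k_\star$, and~\eqref{eq:sn} gives
\[
|P|>ns+\frac s{\omega(s)}=s+\frac s{\omega(s)}+\frac{2m^2}{s\,\omega(s)}.
\]
The last expression has derivative $1-\frac{2m^2}{s^2\omega(s)}-\frac{m^2}{\omega(s)^3}$, which is negative on $(0,k_\star]$. Its value at $k_\star$ is $2k_\star+c_\star=P_\star+k_\star$. Hence $|P|>P_\star+k_\star$, contrary to the assumption. This proves Theorem~\ref{th:Mourre}(i).\qed

\subsection{Absence of conjugate operators}
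We prove Theorem~\ref{th:Mourre}(ii) in three steps. The function $\frac32s+\omega(s)/s$ increases from $P_\star+k_\star$ to infinity on $[k_\star,\infty)$, so $s:=s_P$ is well defined. We abbreviate
\[
h_1:=H_0^{(1)}(P;k_1),\qquad h_2:=H_0^{(1)}(P;k_2),\qquad h_{12}:=H_0^{(2)}(P;k_1,k_2).
\]

\step1 The classical orbit.\\
At $k_1=k_2=s\ee$, a direct computation gives $h_1=h_2=h_{12}=E_\sharp(P)$. At the same point,
\[
\nabla_{k_1}h_{12}=\nabla_{k_2}h_{12}=a\ee,\qquad\nabla_{k_1}h_1=\nabla_{k_2}h_2=-b\ee,
\]
where
\[
a:=\frac s2-\frac{m^2}{s\,\omega(s)},\qquad b:=\frac s2+\frac{m^2}{s\,\omega(s)}.
\]
Both numbers are positive, since $s>k_\star$. Hence $(s\ee,s\ee)$ is the critical point of the strictly convex function $ah_1+bh_{12}+ah_2$.

As $a\ne0$, this point does not minimize $h_{12}$, so $E_\sharp(P)>E_0^{(2)}(P)$. The functions $E_\sharp$ and $E_0^{(n)}$ are real-analytic in $|P|$. They are distinct, because $E_\sharp(P)\sim\frac1{18}P^2$ at infinity while $E_0^{(n)}(P)$ grows linearly. Since $E_0^{(n)}\ge nm$, only finitely many $n$ matter locally. So $E_\sharp(P)$ is a threshold only for a discrete set of values of $|P|$.

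\step2 A slowly decaying amplitude.\\
Let $\chi\in C_c^\infty(\R)$ be nonnegative, with $\chi(E_\sharp(P))>0$ and $\chi(\frac12P^2)=0$. Set $U(t):=e^{-itH_0(P)}\chi(H_0(P))$ and
\[
J(t):=\big\langle\Phi(\rho)\Omega,\ U(at)\Phi(\rho)U(bt)\Phi(\rho)U(at)\Phi(\rho)\Omega\big\rangle.
\]
As $U$ annihilates $\Omega$, only two contractions contribute:
\begin{multline}\label{eq:J}
J(t)=\iint\rho(k_1)^2\rho(k_2)^2\chi(h_1)\chi(h_{12})\\
\times\Big(\chi(h_2)e^{-it(ah_1+bh_{12}+ah_2)}+\chi(h_1)e^{-it(2ah_1+bh_{12})}\Big)dk_1dk_2.
\end{multline}
Both amplitudes are smooth, compactly supported and nonnegative. Both phases are coercive with positive definite Hessian. Let $\varphi_1,\varphi_2$ be their minimum values. Stationary phase gives
\[
|J(t)|=t^{-d}\big|C_1e^{-it\varphi_1}+C_2e^{-it\varphi_2}\big|+O(t^{-d-1}),
\]
where $C_2\ge0$, and $C_1>0$ by Step~1. Choosing $t$ with $t(\varphi_1-\varphi_2)\in2\pi\mathbb Z$, we get $\limsup_{t\to\infty}t^d|J(t)|>0$.

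\step3 Conclusion.\\
Suppose that $A$ is a regular conjugate operator at $E_\sharp(P)$, and choose $\chi$ with support in the interval of the Mourre estimate. Take $\tilde\chi\in C_c^\infty(\R)$ equal to $1$ on the support of~$\chi$. Then $B:=\Phi(\rho)\tilde\chi(H_0(P))$ is of class $C^\infty(A)$. The vector $\phi:=\Phi(\rho)\Omega$ is a multiple of $\Phi(\rho)(H_0(P)+1)^{-1}\Omega$, so it is in the domain of all powers of $A$. Moreover,
\[
J(t)=\langle\phi,U(at)BU(bt)BU(at)\phi\rangle.
\]
Fix a small $\e>0$. Up to an error $O(t^{-\infty})$, the vector $\phi$ lies in the spectral subspace $|A|\le\e t$. We apply Theorem~\ref{th:HSS} to the five operators in turn. Up to an error $O(t^{-\infty})$, the vector $U(at)BU(bt)BU(at)\phi$ lies in the subspace $A\ge(c(2a+b)-3\e)t$. If $4\e<c(2a+b)$, this gives $J(t)=O(t^{-\infty})$, contradicting Step~2.\qed

\begin{rem}[Quantum friction]\label{rem:friction}
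The friction model of~\cite{DS} has boson momenta $(k,\xi)\in\R^q\times\R^d$ and $H_0(P)=\frac12(P-\db\Gamma(\xi))^2+\db\Gamma(|k|)$. For $P\ne0$, \cite[Theorem~1.5]{DS} gives regular conjugate operators at all energies above $\frac1{18}P^2$ other than $\frac12P^2$. For $q\ge2$ and $\rho=e^{-|k|^2-|\xi|^2}$, there is none at $\frac1{18}P^2$.

Indeed, consider~\eqref{eq:J} with $a=b=1$ and with $\chi$ supported near $\frac1{18}P^2$. Apply stationary phase in $(\xi_1,\xi_2)$, and then integrate by parts in $|k_1|$ and $|k_2|$. The second phase is stationary at $(\xi_1,\xi_2)=(P,0)$, where $h_1=|k_1|$. The amplitude there vanishes near $k_1=0$, so this term is $O(t^{-\infty})$. The first phase is stationary at $\xi_1=\xi_2=\frac23P$, where $h_1=h_2=h_{12}=\frac1{18}P^2$ for $k_1=k_2=0$. Hence $|J(t)|\sim Ct^{-d-2q}$ with $C>0$, and Step~3 applies unchanged.
\end{rem}

\appendix
\section{Propagation estimates}
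A bounded operator $B$ is of class $C^\infty(A)$ if $s\mapsto e^{-isA}Be^{isA}$ is strongly smooth. A self-adjoint operator is of this class if its resolvent is. Item~(i) below is~\cite[Theorem~1.1]{HSS99}, and item~(ii) follows from the commutator expansion in~\cite[Section~3]{HSS99}.

\begin{theor}[Minimal escape velocity]\label{th:HSS}
Let $A$ be self-adjoint. The following bounds hold as $t\to\infty$, for every $r>0$, uniformly in $s\in\R$.
\begin{enumerate}[(i)]
\item Let $H$ be self-adjoint of class $C^\infty(A)$, and assume that $\one_I(H)[H,iA]\one_I(H)\ge c_0\one_I(H)$ on an open interval $I$. For $\chi\in C_c^\infty(I)$ and $0<c<c_0$,
\[
\big\|\one_{A\le s+ct}\,e^{-itH}\chi(H)\,\one_{A\ge s}\big\|=O(t^{-r}).
\]
\item If $B$ is bounded and of class $C^\infty(A)$, then $\|\one_{A\le s-t}\,B\,\one_{A\ge s}\|=O(t^{-r})$.
\end{enumerate}
\end{theor}

\end{document}
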